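\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mBY}{m_{BY}}
\newcommand{\Smin}{\Sigma_{\min}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Quasi-local inequalities with angular momentum]
{Sharp quasi-local mass and Penrose inequalities with angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Brown--York mass of the outer boundary of a compact, axially symmetric, maximal initial data set, with non-negative energy density and conserved angular momentum $\J$, satisfies $\mBY\geq\sqrt{|\J|}$. This holds for any topology and any number of black holes. If the outermost minimal surface is connected and has area $A$, we prove the quasi-local Penrose inequality with angular momentum, $\mBY^2\geq A/16\pi+4\pi\J^2/A$. Both bounds are optimal, both allow corners, and both reduce to the known inequalities for the ADM mass on large spheres.
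\end{abstract}

\maketitle

\section{Introduction}

Dain \cite{Dain} showed that the ADM mass $m$ and the angular momentum $\J$ of axially symmetric, maximal, vacuum black hole initial data satisfy
\begin{equation}\label{Dain}
m\geq\sqrt{|\J|},
\end{equation}
with equality for the canonical slice of extreme Kerr. The hypotheses were weakened by Chru\'sciel \cite{Chr}, by Chru\'sciel, Li and Weinstein \cite{CLW}, and by Schoen and Zhou \cite{SZ}. The case of several black holes was settled recently by Han, Khuri, Weinstein and Xiong \cite{HKWX1,HKWX2,HKWX3}.

For a horizon of area $A\geq 8\pi|\J|$, weak cosmic censorship predicts the stronger bound
\begin{equation}\label{Penrose}
m^2\geq\frac{A}{16\pi}+\frac{4\pi\J^2}{A},
\end{equation}
which is an equality for every Kerr black hole. Partial results were obtained in Weyl coordinates by Chru\'sciel and Nguyen \cite{CN} and by Khuri, Sokolowsky and Weinstein \cite{KSW}. A proof for connected horizons, which includes charge and does not assume maximality, appears in a recent preprint of OpenAI \cite{OAI}.

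These inequalities use the mass at infinity, and so they count everything outside the black holes. One would like to know whether the mass of a bounded region already controls the rotation and the horizon area inside it. Without rotation this is well understood. Shi and Tam \cite{ST1} proved positivity of the Brown--York mass \cite{BY} by attaching a scalar-flat end of smaller ADM mass and using a positive mass theorem with corners, see also Miao \cite{Miao1}. The same method gives localized Riemannian Penrose inequalities \cite{ST2,Miao2,LM}.

With rotation, Alaee and Yau \cite{AY} established one half of this scheme, namely \eqref{Dain} for data with corners. Alaee, Khuri and Yau \cite{AKY} then bounded the Liu--Yau and Wang--Yau masses from below in terms of area, charge and angular momentum. They do not assume maximality, but the coefficients in their bounds depend on the data. The difficulty lies in the other half of the scheme. The theorem of \cite{AY} requires the twist potential to be continuous across the corner, so the attached end must carry the angular momentum to infinity. This costs energy, and the Shi--Tam monotonicity does not account for it.

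In this paper we prove the quasi-local forms of \eqref{Dain} and \eqref{Penrose} with the optimal constants. We do not extend the initial data. Instead we construct Weyl coordinates on the compact region from a thin obstacle problem, and we bound the Brown--York mass from below by a reduced harmonic energy over a bounded domain. The main step, Proposition \ref{ext}, shows that the angular momentum leaving this domain can be carried to infinity while the energy \emph{decreases}. It rests on an explicit modification of the map, inside as well as outside the domain, by a Newtonian potential in $\mathbb R^5$. We conclude with the convexity of the energy, as in \cite{SZ}.

To bring in the horizon area we cut the manifold along a surface on which the area density is controlled. The asymptotically flat counterpart of this step is the conformal-cut lemma of \cite{OAI}. We need a different boundary condition, and we give a complete proof using the supersolution method of Beurling \cite{Beu}.

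\section{Statement of main results}

An initial data set $(M,g,k)$ consists of a connected, oriented Riemannian $3$-manifold and a symmetric $2$-tensor. Its energy and momentum densities are defined by
\[
16\pi\mu=R_g+(\tr_gk)^2-|k|_g^2,\qquad 8\pi J=\dv_g\big(k-(\tr_gk)g\big).
\]
It is \emph{maximal} if $\tr_gk=0$. It is \emph{axially symmetric} if an effective $U(1)$ action preserves $g$ and $k$. We write $\eta$ for the generator of period $2\pi$.

\begin{definition}
A smooth, compact, axially symmetric, maximal initial data set is admissible if $\mu\geq0$, $J(\eta)=0$, and $\partial M=\Sigma\sqcup\Sigma_0$, where
\begin{enumerate}[label=(\roman*)]
\item $\Sigma$ is a sphere with positive Gauss curvature and positive mean curvature $H$ with respect to the outer normal $n$;
\item $\Sigma_0$ is empty or has non-positive mean curvature with respect to the normal pointing into $M$.
\end{enumerate}
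\end{definition}

Let $H_0$ be the mean curvature of the isometric embedding of $\Sigma$ in $\mathbb R^3$. The Brown--York mass and the angular momentum are
\[
\mBY=\frac1{8\pi}\int_\Sigma(H_0-H),\qquad \J=\frac1{8\pi}\int_\Sigma k(\eta,n).
\]
We denote the outermost minimal surface in $M$ by $\Smin$.

\begin{theorem}\label{main}
Let $(M,g,k)$ be admissible.
\begin{enumerate}[label=(\alph*)]
\item For any topology of $M$ and any number of components of $\Smin$,
\[
\mBY\geq\sqrt{|\J|}.
\]
\item If $\Smin$ is non-empty and connected, with area $A$, then
\[
\mBY\geq\sqrt{\frac{A}{16\pi}+\frac{4\pi\J^2}{A}}.
\]
\end{enumerate}
Both inequalities are strict when $\J\neq0$. Both are optimal: the right side of (a) is the infimum of $\mBY$ for given $\J$, and the right side of (b) is its infimum for given $\J$ and $A>8\pi|\J|$.
\end{theorem}

No assumption is made on the size of $\Sigma$ or on its distance from the horizon. On large coordinate spheres $\mBY$ tends to the ADM mass \cite{FST}, so the theorem contains \eqref{Dain} and \eqref{Penrose} for maximal data. For several black holes our proof of (a) uses the energy bound of \cite{HKWX2}.

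The Liu--Yau mass \cite{LY}, when it is defined, is at least $\mBY$, so it obeys the same bounds. Since $H>0$, part (a) also gives
\[
|\J|<\Big(\frac1{8\pi}\int_\Sigma H_0\Big)^2 .
\]
Thus the intrinsic metric of $\Sigma$ alone limits the angular momentum that it can enclose.

\begin{cor}\label{corners}
Let $M$ be a ball with finitely many disjoint open balls removed, and suppose that $\Sigma_0$ is a stable minimal surface. Let $(g,k)$ be admissible apart from corners along finitely many disjoint invariant surfaces in the interior, across which the induced metric and the twist potential are continuous and $H_-\geq H_+$, as in \cite{AY}. Then (a) holds. If $\Sigma_0$ is connected and outer area-minimizing, then (b) holds with $A=|\Sigma_0|$.
\end{cor}

We do not treat electromagnetic charge, non-maximal data, or part (b) for disconnected horizons.

The paper is organized as follows. In Section \ref{sec3} we construct the Weyl coordinates and the cut, and we derive the mass formula. In Section \ref{sec4} we extend the potentials across $\Sigma$. The main results are proved in Section \ref{sec5}.

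\section{Weyl coordinates on compact initial data sets}\label{sec3}

\subsection{Potentials and cylindrical ends}

If $\Sigma_0\neq\emptyset$, minimizing area in the homology class of $\Sigma$ gives a minimal surface that encloses $\Sigma_0$. Extend $M$ across $\Sigma$ to an asymptotically flat manifold whose added part is foliated by mean convex spheres; no curvature condition is needed. By \cite[Lemma 4.1]{HI}, the region between $\Sigma$ and $\Smin$ is a ball with $N\geq0$ disjoint open balls removed, and $\Smin$ minimizes area in its homology class there. This region is canonical, hence invariant, and we replace $M$ by it.

Capping off the boundary gives a circle action with fixed points on $S^3$, which is equivalent to a rotation \cite{Ray}. The orbit space of $M$ is therefore a disc. Its boundary consists of an arc $\Gamma=\Sigma/U(1)$, $N$ horizon arcs, and $N+1$ arcs of the axis. Let $\gamma$ be the quotient metric and let $X=|\eta|$. The double of $\gamma$ across the axis is smooth, and $X$ extends to a smooth odd function with $|dX|=1$ on the axis \cite{Chr}.

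Let $P$ be the horizontal part of $k(\eta,\cdot)$. Since $J(\eta)=0$, there is a twist potential $\omega$ with $d\omega=2X\star_\gamma P$. It is constant on each arc of the axis. After a change of sign we may assume that $\J\geq0$, and that $\omega(p_-)=0$ and $\omega(p_+)=8\J$ at the endpoints $p_\pm$ of $\Gamma$. We have $R_g\leq R_\gamma-2X^{-1}\Delta_\gamma X$ and $R_g\geq|k|^2\geq2X^{-2}|P|^2$. Invariance of $k$ gives $P=O(X^2)$. Hence
\begin{equation}\label{con}
\frac12R_\gamma-\frac{\Delta_\gamma X}{X}\geq\frac{|d\omega|^2}{4X^4},\qquad |d\omega|\leq CX^3 .
\end{equation}

Let $\Sigma_i$ be a component of $\Smin$, and let $\ell$ be arclength along its meridian. Stability and the Gauss equation give, for all $f$,
\begin{equation}\label{stab}
\int_{\Sigma_i}|\nabla f|^2+\frac12R_{\Sigma_i}f^2\geq\frac12\int_{\Sigma_i}R_gf^2\geq\int_{\Sigma_i}\frac{(\partial_\ell\omega)^2}{4X^4}f^2 .
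\end{equation}
This implies the area inequality of Dain and Reiris \cite{DR}. We include a short proof.

\begin{lemma}\label{area}
If $N=1$, then $A\geq8\pi\J$.
\end{lemma}

\begin{proof}
Write the metric of $\Smin$ as $\frac{A}{4\pi}(h^{-1}d\xi^2+h\,d\phi^2)$ with $\xi\in[-1,1]$, $h(\pm1)=0$ and $h'(\pm1)=\mp2$. For $f=\sqrt{1+\xi^2}$ we have $\int(hf'^2-\frac12h''f^2)\,d\xi=4-\int hf^{-2}d\xi$. So \eqref{stab} gives
\[
4\geq\int_{-1}^1\Big(\frac{h}{f^2}+\frac{4\pi^2\omega'^2f^2}{A^2h}\Big)d\xi\geq\frac{4\pi}{A}\int_{-1}^1|\omega'|\,d\xi\geq\frac{32\pi\J}{A}.\qedhere
\]
\end{proof}

Let $f>0$ be the first eigenfunction of $-\Delta+\frac12(R_{\Sigma_i}-R_g)$ on $\Sigma_i$. Following the warping construction of \cite{FCS}, attach the cylinder $(-\infty,0]\times\Sigma_i$ with metric $f^2dt^2+g_{\Sigma_i}$, and extend $\omega$ independently of $t$. The scalar curvature of the cylinder is $R_{\Sigma_i}-2f^{-1}\Delta f\geq R_g|_{\Sigma_i}$, so \eqref{con} holds there. Both sides of the junction have zero mean curvature.

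Double the enlarged orbit space across the axis and uniformize it. This identifies it with
\[
S=\{p=(x,y):\ x>0,\ |p|<1\},\qquad \gamma=e^{2\lambda}(dx^2+dy^2).
\]
Here $\Gamma$ is the semicircle, the axis is $\{x=0\}$, and each cylindrical end is a puncture on the axis. If $N=1$ we place the puncture at the origin. Conformal welding by a smooth diffeomorphism is smooth up to each side. Thus, away from the punctures, $\lambda$ and $\log(X/x)$ are even in $x$, continuous, and smooth up to each side of the junctions. At distance $r$ from a puncture, $e^\lambda$ and $X/x$ are comparable to $1/r$, and their logarithms have gradient $O(1/r)$.

From now on $\nabla$, $\Delta$, $\dv$ and $ds$ are Euclidean. Put $\Phi=Xe^\lambda/x$. A curve with tangent angle $\vartheta$ generates a surface with area $2\pi\int x\Phi\,ds$ and with mean curvature given by
\begin{equation}\label{H}
H\,d\ell=\partial_n\log(Xe^\lambda)\,ds+d\vartheta .
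\end{equation}
The second formula holds in any conformal chart. It shows that $\Phi$ is $C^{1,1}$ across the junctions.

Suppose that $N=1$, and put $L=A/2\pi$. The unit field $f^{-1}\partial_t$ on the cylinder is divergence free, and $\Smin$ minimizes area in $M$. Therefore
\begin{equation}\label{min}
\int_{S\cap\partial E}x\Phi\,d\mathcal H^1\geq L
\end{equation}
for every set $E$ that contains a neighborhood of the puncture and stays away from $\Gamma$.

\subsection{The obstacle problem}

A \emph{hull} is a compact connected subset of the open unit disc $B_1$ that is symmetric in $x$, has connected complement, and contains a neighborhood of the origin. Hulls are used only when $N=1$.

Let $K$ be empty or a hull. Let $W_K$ minimize the Dirichlet integral among functions in $H^1(S)$ that vanish on the axis and on $K$ and are at least $X$ on $\Gamma$. This is a thin obstacle problem. The solution is continuous, and it is positive and harmonic in $S\setminus K$. It is $C^1$ up to the open arc $\Gamma$ \cite[Chapter 9]{PSU}, where
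\begin{equation}\label{sig}
W_K\geq X,\qquad 0\leq\partial_nW_K\leq Cx,\qquad (W_K-X)\,\partial_nW_K=0 .
\end{equation}
For the upper bound, note that on the contact set $\partial_nW_K$ is at most the normal derivative of the solution with Dirichlet data $X$. The constant $C$ is uniform while $K$ stays in a compact subset of $B_1$.

We use the following comparison principle. Let $K'\supset K$, and let $W'$ be harmonic in $S\setminus K'$. Suppose that $W'\geq X$ and $\partial_nW'\geq0$ on $\Gamma$, and that $W'\geq W_K$ on the rest of the boundary. Testing with $(W_K-W')^+$ shows that $W'\geq W_K$. In particular $W_K\leq Cx$, and $W_K$ decreases as $K$ grows.

\subsection{The cut}

\begin{prop}\label{cut}
Let $N=1$ and $\kappa>0$. There are hulls $K_i$ with smooth boundary such that, as $i\to\infty$,
\[
|\nabla W_{K_i}|\leq(\kappa+o(1))\,x\Phi\ \text{ on }S\cap\partial K_i,\qquad \int_{S\cap\partial K_i}|\nabla W_{K_i}|\,ds\to\kappa L .
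\]
They lie in a compact subset of $B_1$ that depends only on the data and on an upper bound for $\kappa$.
\end{prop}

\begin{proof}
Regard $x$ as the radius in $\mathbb R^3$. Then $v_K=W_K/x$ is a bounded function on the unit ball of $\mathbb R^4$, harmonic outside $K$. Call a hull \emph{good} if, for every $p_0\in\partial K$,
\begin{equation}\label{good}
v_K(p)\leq(\kappa\Phi(p_0)+o(1))\dist(p,K)\qquad\text{as }p\to p_0 .
\end{equation}
Let $F(K)$ be the mass of the measure $\Delta W_K$ in $S$. For $K_0=\overline B_{r_0}$, comparison gives $v_{K_0}\leq C(1-r_0^2|p|^{-2})$, while $\Phi\geq cr_0^{-2}$ on $\partial K_0$. So we can fix $r_0$ such that $K_0$ is good and $F(K_0)\leq Cr_0<\kappa L$. All hulls below contain $K_0$.

\emph{Step 1: estimates for a good hull.} Write $v=v_K$ and $r=\max_K|p|$. Since $v\geq c>0$ on $\Gamma$,
\[
v\geq c\,\frac{r^{-2}-|p|^{-2}}{r^{-2}-1}\qquad\text{for }r<|p|<1 .
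\]
Applying \eqref{good} at a farthest point of $K$ gives $r\leq r_1<1$, where $r_1$ depends only on the data and an upper bound for $\kappa$. Fix $r_2\in(r_1,1)$. Then $v$ is uniformly bounded below outside $B_{r_2}$, and $|\nabla v|$ is uniformly bounded on $\partial B_{r_2}$.

Next we use a blow-up argument as in \cite{AC}. Let $p_0\in\partial K$, and let $l$ be the upper limit of $|\nabla v|$ at $p_0$. It is finite by \eqref{good} and the interior gradient estimate. Choose $p_i\to p_0$ with $|\nabla v(p_i)|\to l$, and put $d_i=\dist(p_i,K)$. A subsequence of $d_i^{-1}v(p_i+d_i\,\cdot)$ converges on the unit ball to a non-negative harmonic function whose gradient attains its maximal length $l$ at the center. The limit is therefore affine with slope $l$, so its value at the center is at least $l$. By \eqref{good}, $l\leq\kappa\Phi(p_0)$.

Now let $Q=|\nabla v|-\kappa\Phi+C_1v^2-C_2v$ with $C_2\geq C_1\sup v$. Where $Q>0$ we have $|\nabla v|>\kappa\Phi$. Outside $K_0$ the function $\Phi$ has a positive lower bound and $\Delta_{\mathbb R^4}\Phi\leq C$. Hence, on $\{Q>0\}$,
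\[
\Delta_{\mathbb R^4}Q\geq-\kappa C+2C_1\kappa^2\Phi^2\geq0
\]
for large $C_1$. For large $C_2$ we also have $Q\leq0$ on $\partial B_{r_2}$. The maximum principle gives
\begin{equation}\label{grad}
|\nabla v|\leq\kappa\Phi+C_2v\qquad\text{in }B_{r_2}\setminus K,
\end{equation}
with $C_2$ independent of $K$. In particular $v$ is Lipschitz, and Green's formula gives
\begin{equation}\label{flux}
F(K)=\int_{S\cap\partial B_{r_2}}\partial_nW_K\,ds-\int_{-r_2}^{r_2}v(0,y)\,dy .
\end{equation}
Thus $F$ is continuous under uniform convergence of $v$.

\emph{Step 2: a maximal hull.} Consider the good hulls with $F\leq\kappa L$, ordered by inclusion. Given a chain, let $K$ be the closure of its union with the bounded complementary components filled in. Choose an increasing sequence $K_i$ in the chain whose union has the same closure. The $W_{K_i}$ minimize over nested convex sets and have bounded energy, so they converge in $H^1$. By \eqref{grad}, the $v_{K_i}$ converge uniformly on $B_{r_2}$. The limit vanishes on $K$ by the maximum principle, so it is $v_K$. Estimate \eqref{grad} and the bound $F\leq\kappa L$ pass to the limit, and \eqref{grad} implies \eqref{good}.

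By Zorn's lemma there is a maximal element $K$. Write $W=W_K$. In the next two steps we assume that $F(K)<\kappa L$ and reach a contradiction.

\emph{Step 3: the slope at the boundary.} Let $p_0\in S\cap\partial K$ lie on the boundary of a disc $B\subset K$. Take Cartesian coordinates $(\xi_1,\xi_2)$ centered at $p_0$, with $\partial_{\xi_2}$ the outer normal of $B$. Since $W$ is Lipschitz, the expansion at a point with a touching ball in the zero set \cite[Lemma 11.17]{CS} gives
\begin{equation}\label{exp}
W=\beta\xi_2^++o(|\xi|)
\end{equation}
for some $\beta\geq0$. We claim that $\beta\geq\kappa(x\Phi)(p_0)$.

If not, choose $\beta'$ and $\epsilon\in(0,\frac14)$ with $\beta<(1-2\epsilon)\beta'$ and $(1+2\epsilon)\beta'<\kappa(x\Phi)(p_0)$. On the disc $|\xi|\leq t$ consider the harmonic function
\[
\varphi=\beta'\Big(\xi_2+\frac{\epsilon}{t}(\xi_1^2-\xi_2^2)-\frac{\epsilon t}2\Big).
\]
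For small $t$ we have $|\nabla\varphi|<\kappa x\Phi$ on this disc. On the circle $|\xi|=t$, the part where $\xi_2<-\epsilon t/4$ lies in the interior of $B$, and on the remaining part $\varphi>W$ by \eqref{exp}.

Let $K'$ be obtained by adding the connected set $\{\varphi\leq0,\ |\xi|\leq t\}$ and its mirror image to $K$, and filling in. Since $\varphi(p_0)<0$, this is a strictly larger hull. We have $W_{K'}\leq W$ everywhere, and $W_{K'}\leq\varphi^+$ in the disc by the maximum principle. If a point of $K'$ nearest to $p$ belongs to $K$, the first bound and \eqref{grad} give \eqref{good} for $K'$. Otherwise the second bound gives it. So $K'$ is good. Comparison gives $W\leq W_{K'}+Ctx$, so $F(K')<\kappa L$ for small $t$. This contradicts maximality and proves the claim.

\emph{Step 4: the flux.} For $0<r\ll t\ll r_0$ put
\[
W^r(p)=\max_{\overline B_r(p)}W,\qquad K^r=\{p:\overline B_r(p)\subset K\}.
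\]
The function $W^r$ is subharmonic near the compact set $T=\overline B_{r_1}\cap\{x\geq t\}$, and it vanishes on $K^r$. Let $\mu_r=\Delta W^r$.

If $p\in T\cap\partial K^r$, the disc $B_r(p)$ touches $\partial K$ at some point $p_0$. Then $W^r(p+\xi)\geq W(p_0+\xi)$, and Jensen's formula together with \eqref{exp} gives
\[
\int_0^b\mu_r(B_a(p))\,\frac{da}{a}=\int_0^{2\pi}W^r(p+be^{i\theta})\,d\theta\geq2\beta b-o(b).
\]
By Step 3, the upper $1$-dimensional density of $\mu_r$ at $p$ is thus at least $(1-Cr/t)\kappa(x\Phi)(p)$. The density theorem \cite[Theorem 2.56]{AFP} yields
\[
\mu_r(T)\geq(1-Cr/t)\,\kappa\int_{T\cap\partial K^r}x\Phi\,d\mathcal H^1 .
\]
Apply \eqref{min} to $E=(K^r\cap T)\cup\overline B_{r_0/2}$. The part of $\partial E$ in $\{x\leq t\}$ contributes $O(t)$, so the last integral is at least $L-Ct$. As $r\to0$ we have $W^r\to W$ uniformly, and so $\limsup\mu_r(T)\leq F(K)$. Letting $t\to0$ gives $F(K)\geq\kappa L$, a contradiction. Hence $F(K)=\kappa L$.

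\emph{Step 5: smoothing.} Let $t$ be a small regular value of $v=v_K$, and let $K_t=\{v\leq t\}$. By the maximum principle both $K_t$ and its complement are connected, so $K_t$ is a hull with smooth boundary. Comparison gives $v-t\leq v_{K_t}\leq v$. On $\partial B_{r_2}$ we have $v\leq(1+Ct)(v-t)$, and hence $v_{K_t}\leq(1+Ct)(v-t)$ in $B_{r_2}\setminus K_t$. With \eqref{grad}, this gives
\[
|\nabla W_{K_t}|=x|\nabla v_{K_t}|\leq(\kappa+Ct)\,x\Phi\qquad\text{on }\partial K_t .
\]
By \eqref{flux}, $F(K_t)\to\kappa L$ as $t\to0$. For a smooth hull, $F$ is the integral in the statement.
\end{proof}

\subsection{The mass formula}

Let $K$ be empty or a smooth hull. Suppose that $\zeta=\rho+iz$ maps $S\setminus K$ conformally onto a domain $D$ in $\Pi=\{\rho>0\}$, and that $\rho=0$ on the axis and on $\partial K$. Define $U$ and $\alpha$ by
\[
X=\rho e^{-U},\qquad \gamma=e^{2\alpha-2U}(d\rho^2+dz^2).
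\]
Then $\alpha=0$ on the axis. Using Euclidean operators in $(\rho,z)$, put
\[
\E=|\nabla U|^2+\frac{e^{4U}}{4\rho^4}|\nabla\omega|^2,\qquad Z=\rho\nabla(2U-\alpha)+\alpha\,\partial_\rho .
\]
The left side of \eqref{con} equals $e^{2U-2\alpha}(-\Delta\alpha+2\Delta U+2\rho^{-1}U_\rho-|\nabla U|^2)$. So \eqref{con} is equivalent to
\begin{equation}\label{div}
\dv Z\geq\rho\,\E .
\end{equation}
By \eqref{H} the normal component of $Z$ is continuous across the junctions, so \eqref{div} holds weakly in $D$.

\begin{prop}\label{mass}
There is a sequence of such maps $\zeta_j=\rho_j+iz_j$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The domain $D$ is bounded by a segment of $\{\rho=0\}$ and an arc, again called $\Gamma$, whose double is smooth. We have $U\geq0$ on $\Gamma$. The diameter of $D$ is uniformly bounded while $K$ stays in a compact subset of $B_1$.
\item $|\nabla\rho_j|/|\nabla W_K|\to1$ uniformly on $S\cap\partial K$.
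\item $\limsup_j\int_\Gamma Z\cdot n\,ds\leq4\mBY$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $W=W_K$. By \eqref{sig}, $\partial_nW/x$ is bounded and continuous on the open arc $\Gamma$. Choose smooth, uniformly bounded functions $\chi_j>\partial_nW/x$ that are constant near $p_\pm$ and converge pointwise to $\partial_nW/x$. Let $\rho_j$ be harmonic, vanish on the axis and on $\partial K$, and satisfy $\partial_n\rho_j=\chi_jx$ on $\Gamma$.

Then $W\leq\rho_j\leq Cx$, and $\rho_j$ is smooth up to $\Gamma$ after odd reflection. The Neumann data converge in $L^2$, so $\rho_j\to W$ in $H^1(S)$ and in $H^1(\Gamma)$. Thus $\rho_j/W\to1$ uniformly on a semicircle enclosing $K$, and the maximum principle gives (b).

The conjugate function $z_j$ increases strictly along $\Gamma$ from $p_-$ to $p_+$. By the Hopf lemma the same is true along the rest of the boundary, where $\rho_j=0$. So $\zeta_j$ maps the boundary bijectively onto a Jordan curve, and it is injective by the argument principle. Its derivative does not vanish on $\Gamma$; at $p_\pm$ this follows from $\rho_j\geq X$. The height of $D$ is $\int_\Gamma\chi_jx\,ds\leq C$. This proves (a).

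To prove (c), let a prime denote the derivative with respect to $\gamma$-arclength $\ell$ along $\Gamma$, and drop the index $j$. We have $\vartheta=\arg\zeta'\in[0,\pi]$ and $\alpha=\log(\rho/X)-\log|\zeta'|$. Formula \eqref{H} reads $H\,d\ell=\partial_n(\alpha-2U)\,ds+\rho^{-1}dz+d\vartheta$. Therefore
\[
Z\cdot n\,ds=-\rho H\,d\ell+(1+\alpha)\,dz+\rho\,d\vartheta .
\]
On the closed upper half-plane define
\[
\G(a+ib)=b-b\log|a+ib|-a\arg(a+ib).
\]
Integrating $\rho\,d\vartheta$ by parts, we obtain
\begin{equation}\label{wall}
\int_\Gamma Z\cdot n\,ds=\int_\Gamma\Big(-\rho H+\G(\zeta')+z'\log\frac{\rho}{X}\Big)d\ell .
\end{equation}
The embedding of $\Sigma$ in $\mathbb R^3$ is the surface of revolution whose profile has tangent $\zeta_0'=X'+i\sqrt{1-X'^2}$. For it $Z=0$, so \eqref{wall} gives $\int XH_0\,d\ell=\int\G(\zeta_0')\,d\ell$. Also $4\mBY=\int X(H_0-H)\,d\ell$.

In \eqref{wall} we have $\rho H\geq XH$. As $j\to\infty$ the last term tends to zero, by \eqref{sig} and dominated convergence. Moreover $\zeta_j'$ converges in $L^2$ to $\zeta_*'=W'+ie^{-\lambda}\partial_nW$, and $\G$ is continuous with subquadratic growth. It remains to show that
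\begin{equation}\label{Gineq}
\int_\Gamma\G(\zeta_*')\,d\ell\leq\int_\Gamma\G(\zeta_0')\,d\ell .
\end{equation}
Since $\partial_b\G=-\log|a+ib|$, for $|a|\leq1$ the maximum of $\G(a+ib)$ over $b\geq0$ is attained at $b=\sqrt{1-a^2}$. On the contact set $W'=X'$ almost everywhere, so there $\G(\zeta_*')\leq\G(\zeta_0')$.

Let $I$ be a component of $\Gamma\cap\{W>X\}$, so that $\partial_nW=0$ on $I$. We claim that there are no points $p_1<p_2<p_3$ of $I$ with $W(p_1),W(p_3)<t<W(p_2)$. Because $\partial_nW\geq0$, testing with $(t-W)^+$ shows that every component of $\{W<t\}$ meets the connected set $\{W=0\}$. Hence $p_1$ and $p_3$ are joined in $\{W<t\}$. The component of $\{W>t\}$ containing $p_2$ then meets $\Gamma$ only within $I$. Testing with $(W-t)^+$ on this component gives a contradiction, which proves the claim.

Thus $W$ is first non-increasing and then non-decreasing on $I$. Since $W\geq X$ with equality at the endpoints, $\int_I|W'|\leq\int_I|X'|$ and $\int_IW'=\int_IX'$. For real $a$ we have $\G(a)=\frac\pi2(|a|-a)$. Therefore
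\[
\int_I\G(\zeta_*')=\int_I\G(W')\leq\int_I\G(X')\leq\int_I\G(\zeta_0').
\]
This proves \eqref{Gineq}.
\end{proof}

\section{Extension of the potentials across $\Sigma$}\label{sec4}

Fix one of the maps from Proposition \ref{mass}. If $K$ is a hull, its boundary is mapped to a segment of $\{\rho=0\}$ that we call the \emph{rod}. We translate $z$ so that the rod is $\{|z|\leq\sigma\}$. The construction gives the following regularity.
\begin{enumerate}[label=(R\arabic*)]
\item Away from the punctures and the rod, $U$ and $\alpha$ are Lipschitz and $|\nabla\omega|\leq C\rho^3$.
\item In polar coordinates $(r,\theta)$ at a puncture, $U-\log r$ and $\alpha$ are bounded, $|\nabla U|+|\nabla\alpha|\leq C/r$, and $|\nabla\omega|\leq Cr^{-1}\sin^3\theta$.
\item Near the rod, $\rho=\sigma\sinh\tau\sin\theta$ and $z=\sigma\cosh\tau\cos\theta$ define a conformal chart $(\tau,\theta)$ that is regular up to $\partial K=\{\tau=0\}$. In this chart $X/\sin\theta$ and the conformal factor of $\gamma$ are positive and Lipschitz, and $|\omega_\tau|+|\omega_\theta|\leq C\sin^3\theta$.
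\end{enumerate}
We set $\E=0$ outside $D$. We write $\hat\E$ for the corresponding density of a pair $(\hat U,\hat\omega)$.

\begin{prop}\label{ext}
There is a continuous, locally $H^1$ pair $(\hat U,\hat\omega)$ on $\Pi$ such that
\[
\int_\Pi\rho\,(\hat\E-\E)\,d\rho\,dz\leq-\delta .
\]
Here $\delta\geq0$ depends only on $\J$ and on an upper bound for the diameter of $D$, and $\delta>0$ if $\J>0$. The pair has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\hat\omega$ is constant on each axis segment, and equals $0$ on the lowest and $8\J$ on the highest. Away from the punctures and the rod, $\hat U$ is bounded and $\hat\omega$ approaches these constants at the rate $O(\rho^3)$.
\item The statements about $U$ and $\omega$ in (R2) and (R3) hold for $\hat U$ and $\hat\omega$, and $\hat U-U$ vanishes on the rod.
\item At infinity, $\hat U=O(r^{-2})$, $|\nabla\hat U|=O(r^{-3})$ and $|\nabla\hat\omega|=O(r^{-1}\sin^3\theta)$.
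\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: making the twist potential monotone on $\Gamma$.} Using paths $c$ in $\overline D$ that avoid the punctures, define
\[
\omega_1(p)=\inf_{c:\,p_-\to p}\max_c\omega,\qquad \omega_2(p)=\sup_{c:\,p_+\to p}\min_c\,\min(\omega_1,8\J).
\]
For any path, the difference between the values of $\omega_1$ at its endpoints is at most the oscillation of $\omega$ along it. The same is then true for $\omega_2$. Hence $|\nabla\omega_2|\leq|\nabla\omega|$ almost everywhere, the same bound holds for the derivatives along $\Gamma$, and $\omega_2$ is constant on each axis segment. Also $\omega_2(p_-)=0$, $\omega_2(p_+)=8\J$, and $0\leq\omega_2\leq8\J$.

We claim that $\omega_2$ is non-decreasing along $\Gamma$. Suppose that $p$ precedes $p'$ and that $\omega_2(p)>t>\omega_2(p')$. Then $p_+$ is joined to $p$ in $\{\omega_1>t\}$. The arc from $p'$ to $p_+$ contains a point $p''$ with $\omega_1(p'')<t$, and $p_-$ is joined to $p''$ in $\{\omega_1<t\}$. These two paths must cross, which is impossible.

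Put $w=\max(e^{-2U},1)$ and $Y=(\partial_z\omega_2,-\partial_\rho\omega_2)$ in $D$, and put $w=1$ and $Y=0$ outside $D$. Since $U\geq0$ on $\Gamma$, the function $w\geq1$ is locally Lipschitz in $\Pi$. We have
\[
\Lambda(w,Y):=\frac{\rho}{w^2}\Big(|\nabla w|^2+\frac{|Y|^2}{\rho^4}\Big)\leq4\rho\,\E,\qquad \dv Y=-\nu ,
\]
where $\nu=d\omega_2|_\Gamma$ is a \emph{non-negative} measure on $\Gamma$. It has mass $8\J$ and density at most $C\rho^3$.

\emph{Step 2: the modification.} Let $\psi\geq0$ be the decaying solution of
\[
-\dv(\rho^3\nabla\psi)=\nu .
\]
Regarding $\rho$ as the radius in $\mathbb R^4$, this is a single layer potential in $\mathbb R^5$ with bounded density on a smooth closed hypersurface. So $\psi$ is continuous, it is smooth off $\Gamma$, and $|\nabla\psi|=O(|\log\dist(\cdot,\Gamma)|)$ near $\Gamma$. At infinity $\psi=O(r^{-3})$ and $|\nabla\psi|=O(r^{-4})$. Define
\[
\hat w=w+\rho\psi,\qquad \hat Y=Y-\rho^3\nabla\psi .
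\]
Then $\dv\hat Y=0$ in $\Pi$, so $\hat Y=(\partial_z\hat\omega,-\partial_\rho\hat\omega)$ for some $\hat\omega$ with $\hat\omega(p_-)=0$. Put $\hat U=-\frac12\log\hat w$, so that $\Lambda(\hat w,\hat Y)=4\rho\,\hat\E$. The term $\rho^3\nabla\psi$ has no flux through $\{\rho=0\}$, so $\hat\omega$ and $\omega_2$ have the same axis values. Properties (a)--(c) follow from (R1)--(R3) and the bounds on $\psi$.

\emph{Step 3: the energy.} Let
\[
b=\partial_\rho+\frac1w\Big(\rho\nabla w+\frac Y\rho\Big),
\]
and define $\hat b$ in the same way from $\hat w$ and $\hat Y$. Expanding $|b|^2$ gives the identity
\begin{equation}\label{square}
\Lambda(w,Y)=\frac{|b|^2-1}{\rho}-2\,\partial_\rho\log w+2\,Y\cdot\nabla\frac1{\rho w}.
\end{equation}
The terms containing $\nabla\psi$ cancel in $\hat b$, and we find
\[
\hat w\,\hat b=w\,b+2\rho\psi\,\partial_\rho .
\]
Since $\hat w^2=w^2+\rho\psi(2w+\rho\psi)$, the Cauchy--Schwarz inequality and $w\geq1$ give
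\begin{equation}\label{CS}
|\hat b|^2\leq|b|^2+\frac{4\rho\psi}{2w+\rho\psi}\leq|b|^2+\frac{4\rho\psi}{2+\rho\psi}.
\end{equation}
For the last term of \eqref{square} we use $w=1$ on $\Gamma$ and the equation for $\psi$:
\[
\hat Y\cdot\nabla\frac1{\rho\hat w}=\dv\frac{\hat Y}{\rho\hat w},\qquad
Y\cdot\nabla\frac1{\rho w}=\dv\frac{Y}{\rho w}+\frac\nu\rho,
\]
\[
\frac\nu\rho=\psi-\dv\big(\rho^2\nabla\psi+\rho\psi\,\partial_\rho\big).
\]
Subtract \eqref{square} from the same identity for $(\hat w,\hat Y)$ and use \eqref{CS}. The result is
\begin{equation}\label{gain}
\Lambda(\hat w,\hat Y)-\Lambda(w,Y)\leq-\frac{2\rho\psi^2}{2+\rho\psi}+2\dv V,
\end{equation}
where
\[
V=\frac Y\rho\Big(\frac1{\hat w}-\frac1w\Big)+\rho^2\Big(1-\frac1{\hat w}\Big)\nabla\psi+\Big(\rho\psi-\log\frac{\hat w}{w}\Big)\partial_\rho .
\]
By (R1)--(R3) we have $|Y|\leq C\rho^2w^2$ throughout $D$. Hence
\[
|V|\leq C\rho^2\psi+\rho^2|\nabla\psi|+2\rho\psi .
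\]
Thus the flux of $V$ through bounded parts of $\{\rho=t\}$ tends to zero with $t$. Outside $D$ we have $V=O(r^{-2})$, so the flux through large semicircles also tends to zero. Integrating \eqref{gain} gives
\[
\int_\Pi\rho\,(\hat\E-\E)\leq-\frac12\int_\Pi\frac{\rho\psi^2}{2+\rho\psi}.
\]
Finally $\psi\geq c\J(r+\operatorname{diam}D)^{-3}$, where $r$ is the distance from $p_-$ and $c$ is an absolute constant. The integrand on the right is increasing in $\psi$, and this gives $\delta$.
\end{proof}

\section{Proof of Main Results}\label{sec5}

We view a pair $(U,\omega)$ as a map $\Psi=(u,\omega)$, with $u=\log\rho-U$, into the hyperbolic plane with metric $du^2+\frac14e^{-4u}d\omega^2$. Then
\begin{equation}\label{ren}
\rho|\nabla\Psi|^2=\rho\,\E-2U_\rho+\rho^{-1}.
\end{equation}
We use two families of axially symmetric harmonic maps $\Psi_0$ on $\mathbb R^3$ minus the axis. Their associated quantities carry the subscript $0$.

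\emph{Kerr maps.} For $\sigma>0$ and $\J\geq0$, let $m_0>0$ satisfy $m_0^2=\sigma^2+\J^2/m_0^2$. The canonical slice of the Kerr spacetime with mass $m_0$ and angular momentum $\J$ has a rod of length $2\sigma$ in its Weyl coordinates. It satisfies (R1), (R3) and $\dv Z_0=\rho\,\E_0$, and the flux of $Z_0$ at infinity is $4m_0$. Its horizon area $A_0=8\pi m_0(m_0+\sigma)$ increases from $8\pi\J$ to $\infty$ with $\sigma$, and
\begin{equation}\label{kerr}
m_0^2=\frac{A_0}{16\pi}+\frac{4\pi\J^2}{A_0},\qquad X_0\frac{d\ell_0}{dz}=\frac{A_0}{4\pi\sigma}\ \text{ on the rod}.
\end{equation}

\emph{Multi-extreme maps.} Fix finitely many punctures, and axis constants with non-zero jumps and total jump $8\J_0$. There is a harmonic map with these data \cite{CLW}, and it has the following asymptotics, see \cite{HKWX1} and \cite[Sections 2 and 3]{HKWX3}.
\begin{itemize}
\item At a puncture, $U_0=\log r+O(1)$ and $\E_0=O(r^{-2})$.
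\item Elsewhere $U_0$ and $\E_0$ are locally bounded.
\item The function $\omega_0$ approaches its axis constants at the rate $O(\sin^3\theta)$ near the punctures and near infinity, and at the rate $O(\rho^3)$ elsewhere.
\end{itemize}
Its energy satisfies
\begin{equation}\label{HKWX}
\frac14\int_\Pi\rho\,\E_0\,d\rho\,dz\geq\sqrt{|\J_0|}.
\end{equation}
For one puncture this is an equality, and the map is that of extreme Kerr \cite{Dain}. In general it is the bound $\mathcal F\geq\sqrt{|\J|}$ proved by Han, Khuri, Weinstein and Xiong \cite{HKWX2}.

In both families $U_0=O(r^{-1})$ and $\E_0=O(r^{-4})$ at infinity. The next lemma is the standard convexity argument \cite{SZ}, at the regularity that we need.

\begin{lemma}\label{convex}
Let $(\hat U,\hat\omega)$ have the regularity in Proposition \ref{ext}. Let $\Psi_0$ be one of the maps above, with the same axis constants and the same punctures or rod. Then
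\[
\int_\Pi\rho\,(\hat\E-\E_0)\geq-2\int_{\mathrm{rod}}(\hat U-U_0)\,dz ,
\]
where the right side is zero in the case of punctures.
\end{lemma}

\begin{proof}
Write $\hat\Psi=\exp_{\Psi_0}\Xi$. Then $|\Xi|\leq|\hat U-U_0|+|\hat\omega-\omega_0|/2X_0^2$, which is bounded and is $O(r^{-1})$ at infinity. Since the target has negative curvature,
\[
|\nabla\hat\Psi|^2\geq|\nabla\Psi_0|^2+2\langle\nabla\Psi_0,\nabla\Xi\rangle .
\]
Because $\Psi_0$ is harmonic, \eqref{ren} then gives
\[
\rho\,(\hat\E-\E_0)\geq2\dv\Theta,\qquad \Theta=\rho\langle\nabla\Psi_0,\Xi\rangle+(\hat U-U_0)\nabla\rho .
\]

The Hessian of $u$ on the target is $-\frac12e^{-4u}d\omega^2$, and $e^{-4u}\dot\omega$ is constant along geodesics. Taylor's formula along the geodesic from $\Psi_0$ to $\hat\Psi$ therefore gives
\[
|\langle\partial_u,\Xi\rangle+\hat U-U_0|\leq CX_0^{-4}|\hat\omega-\omega_0|^2 .
\]
Since $|\nabla\Psi_0-\rho^{-1}\nabla\rho\otimes\partial_u|^2=\E_0$, it follows that
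\[
|\Theta|\leq\rho\,\E_0^{1/2}\,|\Xi|+CX_0^{-4}|\hat\omega-\omega_0|^2 .
\]
So $\Theta$ vanishes on the axis segments, is bounded near the punctures, and is $O(r^{-2})$ at infinity. None of these contributes a boundary term.

Near the rod, $\partial_\tau\Psi_0$ is bounded. Hence the flux of $\Theta$ through $\{\tau=\epsilon\}$, in the direction of increasing $\tau$, tends to $\int_{\mathrm{rod}}(\hat U-U_0)\,dz$. Integrating over $\{\tau>\epsilon\}$ and letting $\epsilon\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Apply Proposition \ref{mass} with $K=\emptyset$. The field $Z$ vanishes on the axis and is bounded near the punctures. So \eqref{div} gives
\[
4\mBY+o(1)\geq\int_D\rho\,\E\qquad\text{as }j\to\infty .
\]
This proves (a) when $\J=0$.

Let $\J>0$, so that $N\geq1$, and let $(\hat U,\hat\omega)$ be given by Proposition \ref{ext}. Some jumps of $\hat\omega$ may vanish. To deal with this, add $\epsilon\sum_i(3\cos\theta_i-\cos^3\theta_i)$ to $\hat\omega$, where $\theta_i$ is the polar angle at the $i$-th puncture. For small $\epsilon>0$ all jumps are non-zero, the regularity is unchanged, and the energy and the total jump change by $O(\epsilon)$. Lemma \ref{convex} and \eqref{HKWX} give $\int\rho\,\hat\E\geq4\sqrt\J$ as $\epsilon\to0$. Since $\delta$ does not depend on $j$, we conclude that
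\[
\mBY\geq\sqrt\J+\delta/4 .
\]

(b) Fix $\sigma_*>0$ and put $\kappa=2\sigma_*/L$. Take the hulls $K_i$ of Proposition \ref{cut}, and for each of them take a map from Proposition \ref{mass} with $j$ sufficiently large. Along $\partial K_i$ we have $dz=|\nabla\rho|\,ds$ and $X\,d\ell=x\Phi\,ds$. So, as $i\to\infty$, the half-length $\sigma$ of the rod tends to $\sigma_*$, and
\begin{equation}\label{dens}
X\frac{d\ell}{dz}\geq\frac1{\kappa+o(1)}=\frac{A}{4\pi\sigma}\,(1-o(1))\qquad\text{on the rod}.
\end{equation}

Let $\Psi_0$ be the Kerr map with parameters $\sigma$ and $\J$. Integrate \eqref{div} over $D\cap\{\tau>\epsilon\}$, integrate $\dv Z_0=\rho\,\E_0$ over $\{\tau>\epsilon\}$, and subtract. By (R3), $U-U_0$ and $\alpha-\alpha_0$ are Lipschitz in $(\tau,\theta)$. Thus $\rho(\E-\E_0)$ is integrable, and the flux of $Z-Z_0$ through $\{\tau=\epsilon\}$ tends to $\int_{\mathrm{rod}}(\alpha-\alpha_0)\,dz$. Using Proposition \ref{ext} and Lemma \ref{convex}, we obtain
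\begin{align*}
4(\mBY-m_0)+o(1)&\geq\int_\Pi\rho\,(\E-\E_0)+\int_{\mathrm{rod}}(\alpha-\alpha_0)\,dz\\
&\geq\delta+\int_{\mathrm{rod}}\big(\alpha-\alpha_0-2(U-U_0)\big)\,dz .
\end{align*}
Now $X\,d\ell/dz$ is the limit of $\rho e^{\alpha-2U}$ at the rod. By \eqref{kerr} and \eqref{dens}, the last integrand is at least $\log(A/A_0)-o(1)$. Letting $i\to\infty$ gives
\begin{equation}\label{final}
\mBY\geq m_0+\frac{\sigma_*}2\log\frac{A}{A_0}+\frac\delta4 ,
\end{equation}
where $m_0$ and $A_0$ now correspond to $\sigma_*$. The constant $\delta$ is uniform for bounded $\sigma_*$.

By Lemma \ref{area}, $A\geq8\pi\J$. If $A>8\pi\J$, choose $\sigma_*$ so that $A_0=A$. If $A=8\pi\J$, let $\sigma_*\to0$. In both cases \eqref{final} and \eqref{kerr} give (b), with strict inequality when $\J>0$.

For optimality, take the region of a canonical subextreme Kerr slice between the bifurcation sphere and a large Boyer--Lindquist sphere. It is admissible, and its inner boundary is the outermost minimal surface. Its Brown--York mass tends to $m_0$ as the outer sphere goes to infinity \cite{FST}. By \eqref{kerr}, (b) is optimal. Letting $A$ decrease to $8\pi|\J|$ shows that (a) is optimal.
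\end{proof}

\begin{proof}[Proof of Corollary \ref{corners}]
Smoothness of the data was needed only to find $\Smin$. The hypotheses now supply the topology, \eqref{stab}, and in case (b) also \eqref{min}. We weld the conformal structures along each corner as we did at the junctions with the cylinders, and (R1)--(R3) hold as before. By \eqref{H}, the condition $H_-\geq H_+$ says that the normal derivative of $\log\Phi$ jumps downward across a corner. This adds a non-negative measure to $\dv Z$ and a non-positive measure to $\Delta\Phi$. Hence \eqref{div} and the bound $\Delta_{\mathbb R^4}\Phi\leq C$ in Step 1 of Proposition \ref{cut} hold weakly, and the rest of the proof is unchanged.
\end{proof}

\end{document}
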